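\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage[a4paper, margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{hyperref}
\hypersetup{hidelinks}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand*{\eqdef}{\stackrel{\text{\scriptsize{def}}}{=}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\sV}{\mathscr V}
\newcommand{\sH}{\mathscr H}

\title{A short proof of $(\log t)^{\frac23}$-superdiffusivity\\
for the 2d stochastic Burgers equation}
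\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It was shown in [D. De Gaspari and L. Haunschmid-Sibitz, EJP, 2024] that the bulk diffusivity of the stationary two-dimensional stochastic Burgers equation grows like $(\log t)^{\frac23}$, in the sense of Laplace transforms and up to powers of $\log\log\log t$. We give a short, self-contained proof, which also replaces these corrections by constants. It rests on one observation: a multiplicative error $a$ made in one Wiener chaos causes an error of only $\sqrt a$ in the chaos below. Errors therefore do not accumulate, and each step of the usual recursion can be carried out with the triangle inequality and a count of lattice points.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stochastic Burgers equation
\begin{equation}\label{eq:formal}
\partial_t\eta=\frac12\Delta\eta+\fw\cdot\nabla(\eta^2)+\nabla\cdot\xi\,,
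\end{equation}
in which $\fw\in\mathbb R^d$ is a non-zero vector and $\xi$ is an $\mathbb R^d$-valued space-time white noise. Van Beijeren, Kutner and Spohn \cite{vBKS85} proposed it as a model for the density fluctuations of a driven diffusive system. They predicted that its diffusivity grows like $t^{\frac13}$ for $d=1$, grows like $(\log t)^{\frac23}$ for $d=2$, and stays bounded for $d\ge3$. For $d=1$ we refer to \cite{BQS11}, and for $d\geq3$ to \cite{CGT24}.

In the critical dimension $d=2$ the exponent $\frac23$ was first established for the asymmetric simple exclusion process, by Yau \cite{Yau04}, who iterated the resolvent method of \cite{LQSY04}. Related iterations give the exponent $\frac12$ for other critical models \cite{CET23,CHST22,Ngu26}. De Gaspari and Haunschmid-Sibitz \cite{DGHS24} obtained the exponent $\frac23$ for \eqref{eq:formal}. All these iterations leave diverging lower-order corrections. Cannizzaro, Moulard and Toninelli \cite{CMT25} then found the exact asymptotics of the diffusivity and the scaling limit, for a mollified version of \eqref{eq:formal} on $\mathbb R^2$, by constructing an approximation of the resolvent that is accurate on all scales. Their approach has been extended to general nonlinearities \cite{CKM26} and to the exclusion process \cite{Mou26}.

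Our purpose is to give a simple proof of the main theorem of \cite{DGHS24}. We need neither a sequence of exponents converging to $\frac23$, nor an approximate solution of the resolvent equation, nor any estimate that is more precise than a constant factor. The proof yields the order of magnitude without corrections. Unlike \cite{CMT25}, it does not identify the prefactor, and it stays at the level of Laplace transforms.

The paper is organised as follows. Subsection~\ref{se:setting} contains the model and the theorem, and Subsection~\ref{se:sketch} the idea of the proof. The generator is computed in Section~\ref{se:prelim}, and Section~\ref{se:trunc} expresses the diffusivity through a recursion for finite matrices. These two sections are standard material, proved for completeness. The recursion is estimated in Section~\ref{se:estimates} and the theorem is deduced in Section~\ref{se:main}. Appendix~\ref{ap:sums} evaluates the lattice sums that we use.

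\subsection{Regularization, Green--Kubo formula and main result}\label{se:setting}

We adopt the setting of \cite{DGHS24}. Let $\mathbb T^2$ be the torus of side $2\pi$, let $N\in\mathbb N$, and let $\Pi_N$ be the projection onto the Fourier modes $|k|\le N$. We consider
\begin{equation}\label{eq:sbe}
\partial_t\eta^N=\frac12\Delta\eta^N+\fw\cdot\Pi_N\nabla\big(\Pi_N\eta^N\big)^2+\nabla\cdot\xi
\qquad\text{on }\mathbb T^2\,.
\end{equation}
Up to diffusive rescaling, this is \eqref{eq:formal} on a torus of side $2\pi N$, with the nonlinearity cut off at frequency $1$. Equation \eqref{eq:sbe} has a unique global solution, and mean-zero spatial white noise is an invariant law \cite[Section 2]{CGT24}. Throughout, $\eta^N$ is the stationary solution with this law, and $\mathbf E$ is the corresponding expectation. Set
\[
J\eqdef\Pi_N\Big[(\Pi_N\eta^N)^2-\mathbf E(\Pi_N\eta^N)^2\Big]\,.
\]
The bulk diffusivity and its Laplace transform are
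\begin{align}
D^N(t)&\eqdef1+N^2\frac{|\fw|^2}{t}\int_0^{t/N^2}\!\!\int_0^s\int_{\mathbb T^2}\mathbf E\big(J(r,x)J(0,0)\big)\,\dd x\,\dd r\,\dd s\,,\label{eq:GK}\\
\mathcal D^N(\lambda)&\eqdef\int_0^\infty e^{-\lambda t}\,tD^N(t)\,\dd t\,.\notag
\end{align}

\begin{theorem}\label{th:main}
For every $\fw\neq0$ there is a constant $C=C(|\fw|)$ such that, for all $\lambda\in(0,1)$ and all $N\ge16/\lambda$,
\[
\frac{1}{C\lambda^2}\big(1+|\log\lambda|\big)^{\frac23}\le\mathcal D^N(\lambda)\le\frac{C}{\lambda^2}\big(1+|\log\lambda|\big)^{\frac23}\,.
\]
\end{theorem}

Theorem 1.1 of \cite{DGHS24} states that, for $\delta\in(0,1)$ and small $\lambda$, the upper and lower limits of $\mathcal D^N(\lambda)$ as $N\to\infty$ lie within a factor $C(\log\log|\log\lambda|)^{3+\delta}$ of $\lambda^{-2}|\log\lambda|^{\frac23}$. This follows at once from Theorem~\ref{th:main}.

\subsection{Sketch of the proof}\label{se:sketch}

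As in \cite{LQSY04}, truncating the generator at the $M$-th chaos leads to a recursion
\[
\cT_M=S\,,\qquad \cT_n=S+\cA^*\cT_{n+1}^{-1}\cA\,.
\]
Here $S$ is the Laplace variable minus the symmetric part of the generator, and $\cA$ is the part of the generator that raises the chaos by one. The diffusivity is read off from $\cT_2^{-1}$. One expects $\cT_n-S$ to resemble the multiplier $G$ that describes a diffusivity $(\log)^{\frac23}$ in the direction of $\fw$. We measure the discrepancy by a single number $a_n\geq1$ such that
\[
a_n^{-1}G\le\cT_n\le S+a_nG\,.
\]
One step of the recursion involves the angular integral
\begin{equation}\label{eq:angle}
\int_0^{2\pi}\frac{\dd\theta}{1+b\cos^2\theta}=\frac{2\pi}{\sqrt{1+b}}\,,
\end{equation}
where $b$ is the added diffusivity in the direction of $\fw$. The square root explains the exponent, since $\sum_{j\le L}(j^{2/3})^{-1/2}$ is of order $L^{2/3}$. It also damps errors: if $b$ is wrong by a factor $a$, the integral is wrong by at most a factor $\sqrt a$. Crude estimates will thus allow us to take
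\[
a_n= Cn^4\sqrt{a_{n+1}}\,,
\]
and this keeps $a_2$ bounded however large $M$ is. For the damping to work, $a_n$ must multiply $G$ only, and never the transverse diffusion contained in $S$. In \cite{DGHS24} the corresponding factors are taken out of the whole denominator. They then come back with the power $-1$ instead of $-\frac12$, which is why each step there has to be nearly exact.

Several ingredients are borrowed. The recursion is from \cite{LQSY04}, and its use to reach the exponent $\frac23$ is from \cite{Yau04}. Comparison with a logarithmic multiple of the Laplacian in the direction of $\fw$, and control of cross terms by $S$ at a cost polynomial in $n$, appear for this equation in \cite{DGHS24}, following \cite{CET23}. The upper bound in Section~\ref{se:estimates} uses the symmetrization estimate familiar from graded sector conditions \cite{KLO12}. The lower bound restricts the momenta according to their relative sizes, a device also used in \cite{Yau04,CMT25}. Our contribution is to use the square root to damp multiplicative errors, which lets us work with the exponent $\frac23$ from the start.

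\section{Preliminaries}\label{se:prelim}

\subsection{Notation}

We fix $\lambda\in(0,1)$ and $N\ge16/\lambda$, and set
\[
\mu\eqdef\lambda N^2\ge256/\lambda\,,\qquad
\Lambda\eqdef\{k\in\mathbb Z^2:0<|k|\le N\}\,,\qquad
\fe\eqdef\fw/|\fw|\,.
\]
We write $\iota=\sqrt{-1}$, $\log_+=\max(\log,0)$ and $k_{1:n}=(k_1,\dots,k_n)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants, while $C$ denotes a constant that depends only on $|\fw|$ and may change from line to line. For $\rho\ge1$, there are at most $(2\rho+1)^2-1\le8\rho^2$ non-zero lattice points of norm at most $\rho$.

For $x>0$ let
\[
g(x)\eqdef\big(1+\log_+(N^2/x)\big)^{\frac23}\,.
\]
This function is non-increasing, and it satisfies $1\le g(x/2)\le2g(x)$ and $g(\mu)=(1+|\log\lambda|)^{\frac23}$. For $k=k_{1:n}\in(\mathbb Z^2)^n$ we define the symmetric functions
\[
S(k)\eqdef\mu+\frac12\sum_{i=1}^n|k_i|^2\,,\qquad
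W(k)\eqdef\frac12\sum_{i=1}^n(\fe\cdot k_i)^2\,,\qquad
G(k)\eqdef g(S(k))\,W(k)\,.
\]
Note that $W\le S$ and $G\le g(\mu)S$.

\subsection{Chaos decomposition}

Let $\eta_k$, $k\in\Lambda$, be the coefficients of white noise in the basis $\frac1{2\pi}e^{\iota k\cdot x}$. They are centred complex Gaussian variables with $\eta_{-k}=\overline{\eta_k}$ and $\mathbb E(\eta_k\overline{\eta_j})=\delta_{k,j}$. On functions of these variables we use the inner product $\langle F,H\rangle=\mathbb E(F\overline H)$ and its norm $\|\cdot\|$. Let $D_k=\partial/\partial\eta_k$ act on polynomials in the $\eta_k$. Gaussian integration by parts gives
\[
D_k^*=\eta_k-D_{-k}\,,\qquad D_kD_j^*-D_j^*D_k=\delta_{k,j}\,.
\]
The $n$-th Wiener chaos $\sH_n$ consists of the polynomials
\[
\sum_{k\in\Lambda^n}f(k)\,D^*_{k_1}\cdots D^*_{k_n}1
\]
with $f\colon\Lambda^n\to\mathbb C$ symmetric. We identify such a polynomial with its kernel $f$, which we extend by zero outside $\Lambda^n$. The chaoses are mutually orthogonal and $\|f\|^2=n!\sum_k|f(k)|^2$. On $\sH_n$ the operators $D_k$ and $D_k^*$ have norms $\sqrt n$ and $\sqrt{n+1}$; see \cite{Jan97} for these facts. A symmetric function such as $S$, $W$ or $G$ is identified with the operator that multiplies kernels by it.

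Let $\sV_n\subset\sH_n$ be the finite-dimensional space of kernels supported on $\{k_1+\dots+k_n=0\}$. Since $0\notin\Lambda$, we have $\sV_1=\{0\}$. The observable of interest is
\[
\Phi\eqdef\sum_{k\in\Lambda}\big(|\eta_k|^2-1\big)\in\sV_2\,,\qquad\text{with kernel }\mathbf 1_{\{k_1+k_2=0\}}\,.
\]

\subsection{The generator}

In this subsection all momenta are summed over $\Lambda$. The Fourier coefficients $\eta(t)=(\eta_k(t))_{k\in\Lambda}$ of $\eta^N$ solve a closed system of stochastic differential equations, whose generator is
\[
\cL=\frac12\sum_k|k|^2\big(D_{-k}-\eta_k\big)D_k+\frac{\iota}{2\pi}\sum_{\ell+m=k}(\fw\cdot k)\,\eta_\ell\,\eta_m\,D_k\,.
\]
The following form of $\cL$ is known from \cite{CGT24}.

\begin{lemma}\label{le:generator}
On polynomials, $\mu-\cL=S-\cA+\cA^*$, where
\[
\cA\eqdef\frac{\iota}{2\pi}\sum_{\ell+m=k}(\fw\cdot k)\,D_\ell^*D_m^*D_k\,.
\]
For $n\geq1$, the operator $\cA$ maps $\sV_n$ to $\sV_{n+1}$ and $\cA^*$ maps $\sV_{n+1}$ to $\sV_n$. There is $\kappa=\kappa(N,\fw)$ such that $\|\cA f\|\le\kappa n^{\frac32}\|f\|$ for $f\in\sV_n$. Moreover $\cA f$ has the kernel
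\begin{equation}\label{eq:kernel}
\frac{\iota|\fw|}{\pi(n+1)}\sum_{1\le i<j\le n+1}f_{ij}\,,\qquad
f_{ij}(k)\eqdef\big(\fe\cdot(k_i+k_j)\big)\,f\big(k_i+k_j,k_{\{1:n+1\}\setminus\{i,j\}}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
The first sum in $\cL$ equals $-\frac12\sum_k|k|^2D_k^*D_k=\mu-S$. In the second we have $\ell+m\ne0$, and therefore
\[
\eta_\ell\eta_m=D_\ell^*D_m^*+\big(D_\ell^*D_{-m}+D_m^*D_{-\ell}\big)+D_{-\ell}D_{-m}\,.
\]
The first term gives $\cA$. The last gives a multiple of $\sum_{\ell+m+k=0}(\fw\cdot k)D_\ell D_mD_k$, which vanishes upon symmetrizing in the three momenta. The middle term gives
\[
\frac{\iota}{2\pi}\sum_{k+m=\ell}2(\fw\cdot k)\,D_\ell^*D_mD_k=\frac{\iota}{2\pi}\sum_{k+m=\ell}(\fw\cdot\ell)\,D_\ell^*D_mD_k=-\cA^*\,.
\]
Each summand of $\cA$ and $\cA^*$ preserves the total momentum, and the norm bound follows from those for $D_k$ and $D_k^*$. Finally, $D_kf$ has the kernel $nf(k,\cdot)$. Hence the kernel of $\cA f$ is the symmetrization of $\frac{\iota n|\fw|}{2\pi}f_{12}$, which is \eqref{eq:kernel}.
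\end{proof}

\section{Truncated Resolvent Equation}\label{se:trunc}

\begin{proposition}\label{pr:laplace}
There is $u=\sum_{n\ge2}u_n$, with $u_n\in\sV_n$ and $\|u\|\le\|\Phi\|/\mu$, such that
\[
\lambda^2\mathcal D^N(\lambda)=1+\frac{|\fw|^2}{4\pi^2}\langle\Phi,u_2\rangle
\]
and, with $u_1=0$,
\begin{equation}\label{eq:system}
Su_n+\cA u_{n-1}-\cA^*u_{n+1}=\mathbf 1_{\{n=2\}}\Phi\qquad\text{for all }n\ge2\,.
\end{equation}
\end{proposition}

\begin{proof}
By stationarity, the linear functional
\[
F\longmapsto\int_0^\infty e^{-\mu t}\,\mathbf E\big(F(\eta(t))\,\Phi(\eta(0))\big)\,\dd t
\]
has norm at most $\|\Phi\|/\mu$ on the Hilbert space $\bigoplus_{n\ge2}\sV_n$. Let $u$ represent it, so that it equals $\langle F,u\rangle$. For $p\in\sV_n$, It\^o's formula and an integration by parts in time give $\langle(\mu-\cL)p,u\rangle=\langle p,\Phi\rangle$. By Lemma~\ref{le:generator}, this is \eqref{eq:system}.

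Parseval's identity gives $\int_{\mathbb T^2}J(r,x)\,\dd x=\Phi(\eta(r))$. By translation invariance, the innermost integral in \eqref{eq:GK} is therefore $\frac1{4\pi^2}\mathbf E(\Phi(\eta(r))\Phi(\eta(0)))$. Substituting $t=N^2\tau$ in the definition of $\mathcal D^N$, we obtain
\[
\mathcal D^N(\lambda)=\frac1{\lambda^2}+\frac{|\fw|^2}{4\pi^2}\,\frac{N^4}{\mu^2}\,\langle\Phi,u\rangle\,.
\]
It remains to note that $N^4/\mu^2=\lambda^{-2}$ and $\Phi\in\sV_2$.
\end{proof}

\begin{definition}
Given $M\ge3$, we define self-adjoint operators $\cT_n=\cT_n^{(M)}$ on $\sV_n$ by
\[
\cT_M\eqdef S\,,\qquad\cT_n\eqdef S+\cA^*\cT_{n+1}^{-1}\cA\quad\text{for }2\le n<M\,.
\]
By downward induction they satisfy $\cT_n\ge S>0$ in the sense of quadratic forms, so the inverses exist.
\end{definition}

The next lemma plays the role of \cite[Lemma 2.1]{LQSY04}. It is purely qualitative, as $N$ and $\lambda$ are fixed.

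\begin{lemma}\label{le:limit}
As $M\to\infty$, we have $(\cT_2^{(M)})^{-1}\Phi\to u_2$.
\end{lemma}

\begin{proof}
Set $h_2=\cT_2^{-1}\Phi$ and $h_{n+1}=-\cT_{n+1}^{-1}\cA h_n$ for $2\le n<M$, and let all other components of $h$ be zero. Then $h$ solves \eqref{eq:system} for $2\le n\le M$. Pair the $n$-th equation with $h_n$, take real parts and sum over $n$. The terms containing $\cA$ cancel, leaving $\mu\|h\|^2\le\|\Phi\|\|h\|$. Hence $v=u-h$ satisfies $\|v\|\le2\|\Phi\|/\mu$.

Let $s_n=\sum_{i=2}^n\langle Sv_i,v_i\rangle$, which is non-decreasing in $n$. For $2\le n\le M$, the sequence $v$ solves \eqref{eq:system} with right-hand side zero. The same computation, summed up to $n$, gives for $3\le n\le M$
\[
s_{n-1}\le s_n=\mathrm{Re}\langle\cA v_n,v_{n+1}\rangle\le\frac\kappa2n^{\frac32}\big(\|v_n\|^2+\|v_{n+1}\|^2\big)\le\kappa\sqrt M\,(s_{n+1}-s_{n-1})\,.
\]
In the last step we used that $S\ge n/2$ on $\sV_n$ and on $\sV_{n+1}$. It follows that
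\[
\Big(1+\frac1{\kappa\sqrt M}\Big)^{\lfloor(M-1)/2\rfloor}s_2\le s_{M+1}\le\big(\mu+(M+1)N^2\big)\frac{4\|\Phi\|^2}{\mu^2}\,.
\]
The factor on the left grows faster than any power of $M$. Therefore $\mu\|u_2-h_2\|^2\le s_2\to0$.
\end{proof}

\section{Iterative Estimates}\label{se:estimates}

The goal of this section is the following two-sided bound.

\begin{theorem}\label{th:bounds}
There is $K=K(|\fw|)\ge1$ such that, for all $M\ge\max(3,g(\mu))$ and $2\le n\le M$,
\begin{equation}\label{eq:bounds}
\frac1{Kn^8}\,G\le\cT_n\le S+Kn^8\,G\qquad\text{on }\sV_n\,.
\end{equation}
\end{theorem}

We will use that $0<X\le Y$ implies $Y^{-1}\le X^{-1}$ for self-adjoint matrices. The only other input is a pair of scalar estimates, proved in Appendix~\ref{ap:sums}. They concern the splitting of one momentum into two.

\begin{lemma}\label{le:sums}
Let $a\ge1$, $n\ge1$ and $q\in(\mathbb Z^2)^n$, and write $q^\ell\eqdef(\ell,q_1-\ell,q_{2:n})$. Then
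\begin{align}
\sum_{\ell\in\Lambda}\frac1{(S+a^{-1}G)(q^\ell)}&\lesssim\sqrt a\;g(S(q))\,,\label{eq:sumUB}\\
1+\sum_{8\sqrt{S(q)}<|\ell|\le N/2}\frac1{(S+aG)(q^\ell)}&\gtrsim\frac{g(S(q))}{\sqrt a}\,.\label{eq:sumLB}
\end{align}
\end{lemma}

The next proposition transfers these estimates to operators.

\begin{proposition}[One step]\label{pr:step}
There is $C_*=C_*(|\fw|)\ge1$ such that, for all $a\ge1$ and $2\le n<M$:
\begin{enumerate}
\item[(i)] if $\cT_{n+1}\ge a^{-1}G$, then $\cT_n\le S+C_*n^2\sqrt a\,G$;
\item[(ii)] if $\cT_{n+1}\le S+aG$, then $G\le C_*n^4\sqrt a\,\cT_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $f\in\sV_n$ and let $P=\binom{n+1}2\le n^2$ be the number of terms in \eqref{eq:kernel}. For a weight $Z\ge0$ on $\Lambda^{n+1}$ consider the seminorm
\[
\|\varphi\|_Z^2\eqdef\frac{n\,n!}2\sum_{k\in\Lambda^{n+1}}Z(k)|\varphi(k)|^2\,.
\]
If $Z$ is symmetric, \eqref{eq:kernel} gives
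\begin{equation}\label{eq:AZA}
\langle Z\cA f,\cA f\rangle=\frac{|\fw|^2}{\pi^2P}\Big\|\sum_{i<j}f_{ij}\Big\|_Z^2\,.
\end{equation}
For an arbitrary weight, grouping the terms according to the argument of $f$ gives
\begin{equation}\label{eq:fij}
\|f_{ij}\|_Z^2=\frac{n\,n!}2\sum_{q\in\Lambda^n}(\fe\cdot q_1)^2|f(q)|^2\,Z_{ij}(q)\,,
\end{equation}
where $Z_{ij}(q)$ is the sum of $Z(k)$ over those $k\in\Lambda^{n+1}$ with $(k_i+k_j,k_{\{1:n+1\}\setminus\{i,j\}})=q$. In particular, $Z_{12}(q)$ is the sum of $Z(q^\ell)$ over all $\ell$ with $q^\ell\in\Lambda^{n+1}$. If $Z_{ij}$ is replaced by a symmetric function $\sigma$, the right-hand side of \eqref{eq:fij} becomes $\langle\sigma Wf,f\rangle$.

\medskip\noindent\textbf{Proof of (i).}
Let $Z=(S+a^{-1}G)^{-1}$. Averaging the hypothesis with $\cT_{n+1}\ge S$ gives $\cT_{n+1}^{-1}\le2Z$. By symmetry, the $P$ seminorms $\|f_{ij}\|_Z$ are all equal. Using \eqref{eq:AZA} and the triangle inequality, and then \eqref{eq:fij} and \eqref{eq:sumUB}, we find
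\[
\langle\cT_{n+1}^{-1}\cA f,\cA f\rangle\le CP\,\|f_{12}\|_Z^2\le Cn^2\sqrt a\,\langle Gf,f\rangle\,.
\]

\medskip\noindent\textbf{Proof of (ii).}
Now let $Z=(S+aG)^{-1}$, so that $\cT_{n+1}^{-1}\ge Z$. We keep only the configurations in which the first two momenta are the largest:
\[
\Omega\eqdef\big\{k\in\Lambda^{n+1}:|k_j|\le\min(|k_1|,|k_2|)\text{ for all }j\ge3\big\}\,,\qquad Y\eqdef Z\mathbf 1_\Omega\,.
\]

The term $f_{12}$ retains its logarithm on $\Omega$. Indeed, let $q\in\Lambda^n$ and $8\sqrt{S(q)}<|\ell|\le N/2$. Every entry of $q$ satisfies $|q_i|\le\sqrt{2S(q)}\le|\ell|/4$. Hence $\frac34|\ell|\le|q_1-\ell|\le N$, and so $q^\ell\in\Omega$. By \eqref{eq:fij} and \eqref{eq:sumLB},
\begin{equation}\label{eq:mainterm}
\frac1{\sqrt a}\langle Gf,f\rangle\lesssim\langle Wf,f\rangle+\|f_{12}\|_Y^2\,.
\end{equation}

The other terms carry no logarithm on $\Omega$. Let $(i,j)\ne(1,2)$, so that $j\ge3$, and choose $r\in\{1,2\}\setminus\{i\}$. In the sum defining $Y_{ij}(q)$, the momentum $k_r$ is an entry of $q$ and is thus fixed, and $k$ is determined by $k_j$. On $\Omega$ there are at most $8|k_r|^2$ choices for $k_j$, and each has weight $Z(k)\le1/S(k)\le2/|k_r|^2$. Therefore $Y_{ij}\le16$ and
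\begin{equation}\label{eq:otherterms}
\|f_{ij}\|_Y^2\le16\,\langle Wf,f\rangle\,.
\end{equation}

The triangle inequality, together with $Y\le Z$, \eqref{eq:otherterms} and \eqref{eq:AZA}, now gives
\[
\|f_{12}\|_Y^2\le2\Big\|\sum_{i<j}f_{ij}\Big\|_Z^2+32P^2\langle Wf,f\rangle
\le Cn^4\Big(\langle\cT_{n+1}^{-1}\cA f,\cA f\rangle+\langle Wf,f\rangle\Big)\,.
\]
Insert this in \eqref{eq:mainterm}. Since $W\le S$, we obtain $a^{-\frac12}\langle Gf,f\rangle\le Cn^4\langle\cT_nf,f\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
Take $K=(16C_*)^2$ and argue by downward induction on $n$. For $n=M$, \eqref{eq:bounds} holds because $\cT_M=S$ and $0\le G\le g(\mu)S\le MS$. If it holds for $n+1$, apply Proposition~\ref{pr:step} with $a=K(n+1)^8$. Since
\[
C_*n^4\sqrt a=C_*\sqrt K\,n^4(n+1)^4\le16C_*\sqrt K\,n^8=Kn^8\,,
\]
it holds for $n$ as well.
\end{proof}

\section{Proof of the main theorem}\label{se:main}

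\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $a=2^8K$. For all large $M$, Theorem~\ref{th:bounds} and $\cT_2\ge S$ give
\[
(S+aG)^{-1}\le\cT_2^{-1}\le2\,(S+a^{-1}G)^{-1}\qquad\text{on }\sV_2\,.
\]
For a symmetric multiplier $Z$ we have $\langle\Phi,Z\Phi\rangle=2\sum_{\ell\in\Lambda}Z(\ell,-\ell)$. Letting $M\to\infty$ by means of Lemma~\ref{le:limit}, we conclude that
\[
\sum_{\ell\in\Lambda}\frac2{(S+aG)(\ell,-\ell)}\le\langle\Phi,u_2\rangle\le\sum_{\ell\in\Lambda}\frac4{(S+a^{-1}G)(\ell,-\ell)}\,.
\]
Lemma~\ref{le:sums} applies to these sums with $n=1$ and $q=0$, for which $q^\ell=(\ell,-\ell)$ and $S(q)=\mu$. It shows that
\[
C^{-1}g(\mu)\le1+\langle\Phi,u_2\rangle\le Cg(\mu)\,.
\]
Since $\langle\Phi,u_2\rangle\ge0$ and $g(\mu)=(1+|\log\lambda|)^{\frac23}$, the theorem follows from Proposition~\ref{pr:laplace}.
\end{proof}

\appendix
\section{Lattice Sums}\label{ap:sums}

We first record a discrete version of \eqref{eq:angle}.

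\begin{lemma}\label{le:annulus}
If $b\ge0$, $r\ge4\sqrt{1+b}$ and $R\ge2r$, then
\[
\sum_{\substack{\ell\in\mathbb Z^2\\ r<|\ell|\le R}}\frac1{|\ell|^2+b(\fe\cdot\ell)^2}\asymp\frac{\log(R/r)}{\sqrt{1+b}}\,.
\]
\end{lemma}

\begin{proof}
The norm $|x|_b=(|x|^2+b(\fe\cdot x)^2)^{1/2}$ satisfies $|x|\le|x|_b\le\sqrt{1+b}\,|x|$. If $|\ell|>r$ and $x$ lies in the unit square centred at $\ell$, then $|x-\ell|_b\le\sqrt{1+b}\le|\ell|_b/4$, and so $|x|_b\asymp|\ell|_b$. The sum is thus comparable to the integral of $|x|_b^{-2}$ over the union of these squares. Since $r\ge4$ and $R\geq8$, this union contains the annulus with radii $\frac54r$ and $\frac78R$, and it is contained in the annulus with radii $\frac34r$ and $\frac98R$. By \eqref{eq:angle}, the integrals over the two annuli are $2\pi(1+b)^{-1/2}$ times $\log\frac{7R}{10r}$ and $\log\frac{3R}{2r}$. Both logarithms are comparable to $\log(R/r)$, because $R\ge2r$.
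\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:sums}]
Write $s=S(q)\ge\mu$. The inequality $|x\pm y|^2\le2|x|^2+2|y|^2$ gives
\begin{equation}\label{eq:compare}
\tfrac12\max(s,|\ell|^2)\le S(q^\ell)\le2(s+|\ell|^2)\,,\qquad
\tfrac12(\fe\cdot\ell)^2\le W(q^\ell)\le2\big(s+(\fe\cdot\ell)^2\big)\,.
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{eq:sumUB}.}
There are at most $8s$ terms with $|\ell|^2\le s$, and each is at most $2/s$. The remaining $\ell$ belong to the shells $2^{-j}N<|\ell|\le2^{1-j}N$ with $j\ge1$ and $2^{j-1}<N/\sqrt s$. These indices satisfy $j\le1+\log_+(N^2/s)=g(s)^{\frac32}$.

On the $j$-th shell $S(q^\ell)\le4^{2-j}N^2$, so that $g(S(q^\ell))\gtrsim j^{\frac23}$. Hence
\[
(S+a^{-1}G)(q^\ell)\gtrsim|\ell|^2+b(\fe\cdot\ell)^2\qquad\text{with }b=j^{\frac23}/a\,.
\]
Lemma~\ref{le:annulus} applies with $r=2^{-j}N$ and $R=2r$, because $b\le2^{j-1}\le\lambda^{-\frac12}$ while $r\ge\frac12\sqrt\mu\ge8\lambda^{-\frac12}$. The shell therefore contributes at most a constant times $\sqrt a\,j^{-\frac13}$. Summing over $j\le g(s)^{\frac32}$ proves \eqref{eq:sumUB}.

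\medskip\noindent\textbf{Proof of \eqref{eq:sumLB}.}
Let $\Sigma$ be the sum in \eqref{eq:sumLB}. Set $b=a\,g(s)\ge1$ and $r=8\sqrt{bs}$, so that $r\ge8\sqrt s$ and $r\ge4\sqrt{1+b}$. By \eqref{eq:compare} we have $g(S(q^\ell))\le g(s/2)\le2g(s)$. For $|\ell|>r$ it follows that
\[
(S+aG)(q^\ell)\lesssim s+|\ell|^2+b\big(s+(\fe\cdot\ell)^2\big)\lesssim|\ell|^2+b(\fe\cdot\ell)^2\,.
\]
If $N\ge4r$, Lemma~\ref{le:annulus} with $R=N/2$ gives $\Sigma\gtrsim b^{-\frac12}\log_+(N/(4r))$. If $N<4r$, the same bound is trivial. Since $N^2/s=2^{10}b\,(N/(4r))^2$, we conclude that
\[
\frac{g(s)}{\sqrt a}=\frac{1+\log_+(N^2/s)}{\sqrt b}\le\frac{1+\log(2^{10}b)}{\sqrt b}+\frac{2\log_+(N/(4r))}{\sqrt b}\lesssim1+\Sigma\,.\qedhere
\]
\end{proof}

\end{document}
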